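\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pa}{\partial}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\jr}{\langle r\rangle}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[The radial Glassey conjecture by reflection]
{A short proof of the radial Glassey conjecture by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorems of Hidano, Wang and
Yokoyama on the radial Glassey conjecture: global existence above the critical
power, and the sharp lower bounds for the lifespan at and below it. One
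contraction argument covers all the cases, in every dimension $n\ge2$. It rests
on a local energy estimate which we derive from the conservation of energy and
momentum by a reflection across hyperplanes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix constants $a,b$, a dimension $n\ge2$ and a power $1<p<1+2/(n-2)$, with no
upper bound on $p$ when $n=2$. With $\Box=\pa_t^2-\Delta$, we study
\begin{equation}\label{eq-NLW}
\left\{\begin{array}{l}
\Box u=N[u]:=a|\pa_tu|^p+b|\nabla u|^p,\qquad t\ge0,\ x\in\R^n,\\[2pt]
(u,\pa_tu)|_{t=0}=(u_0,u_1)\in H^2_{\rad}(\R^n)\times H^1_{\rad}(\R^n),
\end{array}\right.
\end{equation}
where the subscript indicates radial functions. A \emph{solution} on a time
interval $I$ always means one in $C(I;H^2_\rad)\cap C^1(I;H^1_\rad)$, and
uniqueness is asserted in this whole class.

Glassey \cite{Gl} conjectured that the threshold for the global existence of
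small solutions is
\[
p_c=1+\frac2{n-1}.
\]
Existence for $p>p_c$ is due to Sideris \cite{Si} for radial data with $n=3$, and
to Hidano and Tsutaya \cite{HT} and Tzvetkov \cite{Tz} for general data with
$n=2,3$. For $p\le p_c$, blow-up with sharp upper bounds for the lifespan was
proved by Zhou \cite{Zh} for $|\pa_tu|^p$ and by Shao, Takamura and Wang
\cite{STW} for $|\nabla u|^p$. The radial existence problem was settled in all
dimensions by Hidano, Wang and Yokoyama \cite{HWY}. Our aim is a simpler proof of
their four theorems.

We first recall the existing proofs. The argument of \cite{HWY} combines the
spatial decay of radial functions with weighted space-time estimates of
Keel--Smith--Sogge (KSS) type \cite{KSS}. The main ingredient is the inhomogeneous
KSS estimate, which comes from multipliers of Morawetz type
\cite{Mo,St,MS,HWY10}. These contain a term of order zero. Hence one has to
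estimate $u/|x|$ along with the derivatives of $u$, to use Hardy's inequality, and
to assume $n\ge3$. The plane is treated in \cite{HWY} by other arguments, among
them the generalized Strichartz estimates of \cite{SSW}. Wang \cite{W1,W2}
extended the method to asymptotically flat manifolds and exterior domains.
Hidano, Jiang, Lee and Wang \cite{HJLW} lowered the regularity of the data and
treated all $n\ge2$ together. They take the KSS estimates as an input, relying for
$n=2$ on Metcalfe and Tataru \cite{MT}. Recent work on systems \cite{DLW} also
uses multipliers with a term of order zero, for $n\ge3$.

Write $\pa=(\pa_t,\nabla)$, $r=|x|$, $\jr=(1+r^2)^{1/2}$, and put
\[
\La_i=\|u_0\|_{\dot H^i}+\|u_1\|_{\dot H^{i-1}}\quad(i=1,2),\qquad
M_s=\La_1^{1-s}\La_2^s,\qquad \sigma=\frac n2-\frac1{p-1}.
\]
We exclude the zero data, so that $\La_1,\La_2>0$. The main theorem is the
following.

\begin{thm}\label{thm-global}
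Suppose that $n\ge3$, $p_c<p<1+2/(n-2)$ and $1/2\le s_1<\sigma<s_2\le1$, and set
\[
\de=\frac{n-2s_2}4(p-1),\qquad \de'=\frac{1-(s_2-s_1)(p-1)}2 .
\]
There are $C,\ep_0>0$ such that, whenever $M_{s_1}+M_{s_2}\le\ep_0$, the problem
\eqref{eq-NLW} has a unique solution on $[0,\infty)$, and for $i=1,2$
\[
\|\pa\nabla^{i-1}u\|_{L^\infty([0,\infty);L^2)}
+\|r^{-\de}\jr^{-1/2+\de'}\pa\nabla^{i-1}u\|_{L^2([0,\infty)\times\R^n)}\le C\La_i .
\]
\end{thm}

The same argument gives the lifespan at and below the critical power.

\begin{thm}\label{thm-crit}
Suppose that $n\ge2$, $p=p_c$, $1/2<s\le1$ and $s<n/2$, and set
$\de=(n-2s)(p-1)/4$. There are $C,c,\ep_0>0$ such that, whenever
$\ep:=M_{1/2}+M_s\le\ep_0$, the problem \eqref{eq-NLW} has a unique solution on
$[0,T_*]$ with $T_*=\exp(c\ep^{1-p})$, and for $i=1,2$
\[
\|\pa\nabla^{i-1}u\|_{L^\infty([0,T_*];L^2)}
+\ep^{\frac{p-1}2}\|r^{-\de}\jr^{-1/2+\de}\pa\nabla^{i-1}u\|_{L^2([0,T_*]\times\R^n)}
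\le C\La_i .
\]
\end{thm}

\begin{thm}\label{thm-below}
Suppose that $n\ge2$, $1<p<p_c$ and $0\le\de<1/2$. There are $C,c>0$ such that,
for data of any size, the problem \eqref{eq-NLW} has a unique solution on
$[0,T_*]$ with $T_*=cM_{1/2}^{-2(p-1)/(2-(n-1)(p-1))}$, and for $i=1,2$
\[
\|\pa\nabla^{i-1}u\|_{L^\infty([0,T_*];L^2)}
+T_*^{\de-1/2}\|r^{-\de}\pa\nabla^{i-1}u\|_{L^2([0,T_*]\times\R^n)}\le C\La_i .
\]
\end{thm}

It also gives global existence in the plane.

\begin{thm}\label{thm-plane}
Suppose that $n=2$ and $p>3$. There are $C,\ep_0>0$ such that, whenever
$\ep:=M_\sigma=\La_1^{1/(p-1)}\La_2^{1-1/(p-1)}\le\ep_0$, the problem
\eqref{eq-NLW} has a unique solution on $[0,\infty)$, and
\[
\|\pa\nabla^{i-1}u\|_{L^\infty_tL^2_x}\le C\La_i\quad(i=1,2),\qquad
\|\pa u\|_{L^{p-1}_tL^\infty_x}\le C\ep .
\]
\end{thm}

\begin{rem}
These statements contain Theorems 1.1--1.4 of \cite{HWY}. We claim no new existence
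or uniqueness result. For $n=2$, $p=3$ see \cite{FW,HJLW}, and for unconditional
uniqueness among radial solutions see \cite{HJLW}.
\end{rem}

We keep the general plan of \cite{HWY}: radial decay, a space-time $L^2$ estimate,
and a contraction at the energy level. Two changes shorten it.

The first is the proof of the linear estimate. The odd part of a wave with respect
to a hyperplane vanishes on that hyperplane, so its momentum flux there is a
multiple of the square of the normal derivative. This bounds $\nabla u$, and a
second use of the momentum identity bounds $\pa_tu$. The undifferentiated function
$u$ never appears. Thus there is no Hardy inequality and no singular multiplier,
and $n=2$ is not a special case.

The second is the norm, which contains no weight and is invariant under Euclidean
motions. The invariance makes the reflection possible and the approximation by
smooth functions immediate. It also lets us obtain the $H^2$ bound by comparing a
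solution with its translates, so the nonlinearity is never differentiated. All
four existence statements then reduce to the smallness of one integral
$\int_0^T\phi(r)\,dr$, where $\phi$ is the radial bound for $|\pa u|^{p-1}$.

Several of these ideas have a history. Planchon and Vega \cite[Section 4.2]{PV}
used odd reflection and momentum to prove local smoothing for the free
Schr\"odinger equation. We adapt that device to the inhomogeneous wave equation,
where the time derivative needs an additional step. Estimating one coordinate
derivative at a time on hyperplanes goes back to Agmon \cite{Ag} and to Kenig,
Ponce and Vega \cite{KPV}. Norms involving a supremum over all balls appear in
\cite{KPV} and in Ruiz and Vega \cite{RV}. The linear estimate itself is a version
of the known local energy estimates \cite{MS,MT}. Integral criteria of a related
kind, for more general nonlinearities, can be found in Shao \cite{Sh}.

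Section \ref{sec-Sob} contains the decay estimate for radial functions and Section
\ref{sec-LE} the linear estimate. Section \ref{sec-Gl} proves the existence
criterion and deduces the theorems, except for the last bound of Theorem
\ref{thm-plane}, which is proved in Section \ref{sec-plane}. We use without proof
only textbook facts: basic properties of $H^1$, including the embedding
$H^1\subset L^{2p}$, and the unique solvability of $\Box u=F\in L^1_tL^2_x$ in
$C_tH^1\cap C^1_tL^2$, with its energy identity.

\medskip
\noindent{\bf Notation.} Constants $C$ never depend on $T$ or on the data. We call
$s$ \emph{admissible} if $1/2\le s\le1$ and $s<n/2$. For $0<T\le\infty$ we
abbreviate $\int_0^T\!\int_{\R^n}dx\,dt$ to $\iint$, and define
\begin{align*}
\|g\|_{LE_T}&=\max\Big\{\|g\|_{L^\infty([0,T];L^2)},\
\sup_{y\in\R^n,\,R>0}R^{-1/2}\|g\|_{L^2([0,T]\times B(y,R))}\Big\},\\
\|F\|_{LE_T^*}&=\sup\Big\{\iint|F||g|\ :\ \|g\|_{LE_T}\le1\Big\}.
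\end{align*}
Both norms are unchanged by translations and reflections in $x$, and
$\|F\|_{LE_T^*}\le\|F\|_{L^1([0,T];L^2)}$. By Fatou's lemma,
\begin{equation}\label{eq-Fatou}
\|g\|_{LE_T}\le\liminf_{k}\|g_k\|_{LE_T}\quad
\text{if $g_k(t)\to g(t)$ in $L^2$ for every $t$.}
\end{equation}

\section{A Sobolev type estimate}\label{sec-Sob}

The following inequality is well known; see Strauss \cite{Str} for $s=1/2$ and
\cite[Lemma 2.2]{HWY} in general. We include a proof.

\begin{lem}[Radial decay]\label{lem-decay}
If $s$ is admissible and $h\in H^1_\rad(\R^n)$, then
\[
|h(r)|\le Cr^{s-n/2}\|h\|_{L^2}^{1-s}\|\nabla h\|_{L^2}^s .
\]
\end{lem}

\begin{proof}
By density we may assume $0\ne h\in C_0^\infty$. With
$\ell=\|h\|_{L^2}/\|\nabla h\|_{L^2}$, the claim reads
$|h(r)|\le C\|h\|_{L^2}r^{-n/2}(r/\ell)^s$. The inequality
\[
r^{n-1}|h(r)|^2\le2\int_r^\infty|hh'|\rho^{n-1}d\rho
\le C\|h\|_{L^2}\|\nabla h\|_{L^2}
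\]
proves it for $s=1/2$, and hence for all admissible $s$ when $r\ge\ell$. When
$r<\ell$, the Cauchy--Schwarz inequality gives
\[
|h(r)|\le|h(\ell)|+\int_r^\ell|h'|\,d\rho
\le C\|h\|_{L^2}\Big(\ell^{-n/2}
+\ell^{-1}\Big(\int_r^\ell\rho^{1-n}d\rho\Big)^{1/2}\Big).
\]
Here $\ell^{-n/2}\le\ell^{-s}r^{s-n/2}$, and the last integral is at most
$\ell^{2-2s}\int_r^\infty\rho^{2s-1-n}d\rho=C\ell^{2-2s}r^{2s-n}$.
\end{proof}

We shall apply the lemma to $h=|\pa u(t)|$ for radial $u$. This function is
radial, and $|\nabla h|\le|\pa\nabla u|$.

\section{Space-time $L^2$ estimates}\label{sec-LE}

Radial symmetry plays no role in this section. We first observe that the $LE_T$
norm controls all decreasing weights at once.

\begin{lem}[Weights]\label{lem-weight}
Let $\psi:(0,\infty)\to[0,\infty)$ be nonincreasing, $y\in\R^n$ and
$0<T\le\infty$. Then
\begin{align}
\iint\psi(|x-y|)\,|g|^2&\le\|g\|_{LE_T}^2\int_0^T\psi(r)\,dr,\label{eq-w1}\\
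\|\psi(|x-y|)\,g\|_{LE_T^*}&\le\|g\|_{LE_T}\int_0^T\psi(r)\,dr.\label{eq-w2}
\end{align}
\end{lem}

\begin{proof}
For $\la>0$ the set $\{\psi>\la\}$ is an interval with endpoints $0$ and
$R_\la\in[0,\infty]$. The two parts of the norm give
\[
\int_0^T\!\!\int_{|x-y|<R_\la}|g|^2\,dx\,dt\le\min(R_\la,T)\,\|g\|_{LE_T}^2 .
\]
Integration in $\la$ yields \eqref{eq-w1}, since
$\int_0^\infty\min(R_\la,T)\,d\la=\int_0^T\psi$. Now \eqref{eq-w2} follows from
\eqref{eq-w1} and the Cauchy--Schwarz inequality.
\end{proof}

\begin{lem}[Local energy estimate]\label{lem-LE}
Let $n\ge2$ and $T<\infty$. If $u\in C([0,T];H^1)\cap C^1([0,T];L^2)$ and
$\Box u=F\in L^1([0,T];L^2)$, then
\begin{equation}\label{eq-LE}
\|\pa u\|_{LE_T}\le C_0\big(\|\pa u(0)\|_{L^2}+\|F\|_{LE_T^*}\big),
\end{equation}
where $C_0$ depends only on $n$.
\end{lem}

\begin{proof}
We may take $u$ real. Convolution in $x$ with a nonnegative mollifier does not
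increase the right side of \eqref{eq-LE}, because both norms there are translation
invariant. By \eqref{eq-Fatou} we may therefore assume that $u\in C^1_tH^m$ and
$\pa_t^2u,F\in L^1_tH^m$ for all $m$. This justifies the integrations by parts
below. It also makes $\pa u$ bounded, so that $\|\pa u\|_{LE_T}<\infty$. Hence it
suffices to show that $\|\pa u\|_{LE_T}^2\le CQ$, where
\[
Q=\|\pa u(0)\|_{L^2}^2+\|F\|_{LE_T^*}\|\pa u\|_{LE_T}.
\]
The energy identity gives
\begin{equation}\label{eq-energy}
\|\pa u(t)\|_{L^2}^2\le\|\pa u(0)\|_{L^2}^2+2\iint|F||\pa_tu|\le2Q .
\end{equation}
The rest comes from the momentum identity, valid for $1\le j\le n$:
\begin{equation}\label{eq-mom}
\pa_t(\pa_tu\,\pa_ju)=\dv(\pa_ju\,\nabla u)
+\tfrac12\pa_j\big((\pa_tu)^2-|\nabla u|^2\big)+\Box u\,\pa_ju .
\end{equation}

\emph{i) Hyperplanes.} Let $\tilde x$ be the mirror image of $x$ in the hyperplane
$\{x_j=\la\}$, and put $w(t,x)=u(t,x)-u(t,\tilde x)$. On the hyperplane,
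$\pa_jw=2\pa_ju$ and all the other first derivatives of $w$ vanish. Integrating
\eqref{eq-mom} for $w$ over $[0,T]\times\{x_j<\la\}$, we obtain
\[
2\int_0^T\!\!\int_{x_j=\la}(\pa_ju)^2
=\Big[\int_{x_j<\la}\pa_tw\,\pa_jw\Big]_0^T
-\int_0^T\!\!\int_{x_j<\la}\Box w\,\pa_jw .
\]
By reflection invariance, the norms of $\pa w$ and $\Box w$ are at most twice those
of $\pa u$ and $F$. So the first term on the right is at most $8Q$, by
\eqref{eq-energy}, and the second is at most $4Q$. Thus
\begin{equation}\label{eq-plane}
\int_0^T\!\!\int_{x_j=\la}(\pa_ju)^2\le6Q\qquad\text{for all $j$ and all $\la\in\R$.}
\end{equation}

\emph{ii) Balls.} By translation invariance it is enough to consider $B(0,R)$. Let
$\kappa(x)=R/(R^2+r^2)$. Since $\kappa\le R/(R^2+x_j^2)$ for each $j$,
\eqref{eq-plane} gives
\begin{equation}\label{eq-grad}
\iint\kappa|\nabla u|^2\le6nQ\int_\R\frac{R\,d\la}{R^2+\la^2}=6\pi nQ .
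\end{equation}
For the time derivative we use the smooth vector field $V=\kappa x$. It satisfies
\[
|V|\le\tfrac12,\qquad|\nabla V|\le C\kappa,\qquad
\dv V=\kappa\Big(n-\frac{2r^2}{R^2+r^2}\Big)\ge2R\kappa^2,
\]
the last inequality because $n\ge2$. Multiply \eqref{eq-mom} by $V_j$, sum over $j$
and integrate:
\begin{align*}
\frac12\iint(\dv V)(\pa_tu)^2
={}&\iint\Big(\frac12(\dv V)|\nabla u|^2-\sum_{j,k}\pa_kV_j\,\pa_ju\,\pa_ku\Big)\\
&+\iint F\,V\cdot\nabla u-\Big[\int\pa_tu\,V\cdot\nabla u\,dx\Big]_0^T .
\end{align*}
The three terms on the right are at most $CQ$, by \eqref{eq-grad}, the definition
of $Q$, and \eqref{eq-energy} respectively. Both $\kappa$ and $\dv V$ are
nonnegative everywhere and at least $1/(2R)$ on $B(0,R)$. Therefore
\[
\frac1R\int_0^T\!\!\int_{B(0,R)}|\pa u|^2\le CQ .
\]
Together with \eqref{eq-energy}, this gives $\|\pa u\|_{LE_T}^2\le CQ$.
\end{proof}

\section{Glassey conjecture when $n\ge2$}\label{sec-Gl}

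Given admissible $s_1,s_2$, define the decreasing function
\[
\phi(r)=\min\big\{M_{s_1}r^{s_1-n/2},\ M_{s_2}r^{s_2-n/2}\big\}^{p-1}.
\]

\begin{prop}[Existence criterion]\label{prop-main}
There are $c_0,C>0$, depending only on $n$, $p$, $a$, $b$, $s_1$, $s_2$, with the
following property. If $0<T\le\infty$ and
\begin{equation}\label{eq-crit}
\int_0^T\phi(r)\,dr\le c_0,
\end{equation}
then \eqref{eq-NLW} has a unique solution on $[0,T]$ {\rm(}on $[0,\infty)$ if
$T=\infty${\rm)}, and
\begin{equation}\label{eq-bounds}
\|\pa u\|_{LE_T}\le C\La_1,\qquad\|\pa\nabla u\|_{LE_T}\le C\La_2 .
\end{equation}
\end{prop}

\begin{proof}
We may assume $T<\infty$. Indeed, the constants do not depend on $T$, and the
solutions on finite intervals fit together by uniqueness. We shall use
\begin{equation}\label{eq-Lip}
|N[u]-N[v]|\le C\big(|\pa u|^{p-1}+|\pa v|^{p-1}\big)|\pa(u-v)| .
\end{equation}

\emph{i) Existence.} Write $u^y(t,x)=u(t,x+y)$. Let $X_T$ consist of all
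$u\in C([0,T];H^1_\rad)\cap C^1([0,T];L^2_\rad)$ with $u(0)=u_0$ and
\[
\|\pa u\|_{LE_T}\le2C_0\La_1,\qquad
\|\pa(u^y-u)\|_{LE_T}\le2C_0\La_2|y|\quad\text{for all }y\in\R^n .
\]
By \eqref{eq-Fatou}, $X_T$ is complete for the metric $\|\pa(u-v)\|_{LE_T}$. Any
function with data $(u_0,u_1)$ satisfies $\|\pa u(0)\|_{L^2}\le\La_1$ and
$\|\pa(u^y-u)(0)\|_{L^2}\le\La_2|y|$. So $X_T$ contains the free wave with these
data, by Lemma \ref{lem-LE}.

Let $u\in X_T$. The bound on the differences shows that $\pa u(t)\in H^1$ for every
$t$. The difference quotients of $\pa u(t)$ then converge in $L^2$, and
\eqref{eq-Fatou} gives \eqref{eq-bounds}. Hence, by Lemma \ref{lem-decay},
\begin{equation}\label{eq-ptwise}
|\pa u(t,x)|^{p-1}\le C\phi(|x|).
\end{equation}
Moreover $N[u]$ is radial, and $N[u]\in L^\infty_tL^2_x$ because
$H^1\subset L^{2p}$. We can thus define $\Phi[u]\in C_tH^1_\rad\cap C_t^1L^2_\rad$
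as the solution of $\Box\Phi[u]=N[u]$ with data $(u_0,u_1)$.

Let $v$ be $0$, or an element of $X_T$, or a translate $u^y$. In each case $v$
satisfies \eqref{eq-ptwise}, with $|x+y|$ in place of $|x|$ in the last one. By
\eqref{eq-Lip} and \eqref{eq-w2},
\begin{equation}\label{eq-key}
\|N[u]-N[v]\|_{LE_T^*}\le C_1\|\pa(u-v)\|_{LE_T}\int_0^T\phi
\le\frac1{2C_0}\|\pa(u-v)\|_{LE_T},
\end{equation}
if we choose $c_0=1/(2C_0C_1)$. Lemma \ref{lem-LE} and the three cases of
\eqref{eq-key} give
\begin{align*}
\|\pa\Phi[u]\|_{LE_T}&\le C_0\La_1+\tfrac12\|\pa u\|_{LE_T},\\
\|\pa(\Phi[u]-\Phi[v])\|_{LE_T}&\le\tfrac12\|\pa(u-v)\|_{LE_T}\qquad(v\in X_T),\\
\|\pa(\Phi[u]^y-\Phi[u])\|_{LE_T}&\le C_0\La_2|y|+\tfrac12\|\pa(u^y-u)\|_{LE_T}.
\end{align*}
So $\Phi$ is a contraction of $X_T$ into itself. Its fixed point $u$ satisfies
\eqref{eq-NLW} and \eqref{eq-bounds}.

\emph{ii) Regularity.} Let $z=(u^y-u)/\eta$ with $y=\eta e_j$, $\eta>0$. Then
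$\|\pa z\|_{LE_T}\le2C_0\La_2$ and
$|\Box z|\le C(\phi(|x|)+\phi(|x+y|))|\pa z|$. The energy identity and
\eqref{eq-w1}, both applied on $[t_1,t_2]\subset[0,T]$, yield
\[
\big|\,\|\pa z(t_2)\|_{L^2}^2-\|\pa z(t_1)\|_{L^2}^2\big|
\le C\La_2^2\int_0^{t_2-t_1}\phi .
\]
Letting $\eta\to0$, we see that $\|\pa\pa_ju(t)\|_{L^2}$ is continuous in $t$. Also,
$\pa\pa_ju(t)$ is weakly continuous in $L^2$, since $\pa u(t)$ is continuous in
$L^2$ and bounded in $H^1$. Hence it is strongly continuous, and
$u\in C_tH^2\cap C^1_tH^1$.

\emph{iii) Uniqueness.} Let $u,v$ be any two solutions on $[0,T]$. By Lemma
\ref{lem-decay}, $|\pa u|^{p-1}+|\pa v|^{p-1}\le K\phi(|x|)$ for some finite $K$.
Since $N[u]-N[v]\in L^1_tL^2_x$, Lemma \ref{lem-LE} shows that
$\|\pa(u-v)\|_{LE_\tau}$ is finite for $\tau\le T$. With \eqref{eq-Lip} and
\eqref{eq-w2}, it also gives
\[
\|\pa(u-v)\|_{LE_\tau}\le CK\|\pa(u-v)\|_{LE_\tau}\int_0^\tau\phi .
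\]
Thus $u=v$ on $[0,\tau]$ as soon as $CK\int_0^\tau\phi<1$. The same step can be
repeated from any initial time, so $u=v$ on $[0,T]$.
\end{proof}

The energy bounds in the four theorems are part of \eqref{eq-bounds}. By
\eqref{eq-w1} we also have, for every nonincreasing $\psi\ge0$,
\begin{equation}\label{eq-KSS}
\iint\psi(r)\,|\pa\nabla^{i-1}u|^2\le C\La_i^2\int_0^T\psi(r)\,dr,\qquad i=1,2 .
\end{equation}
It remains to compute the integrals in \eqref{eq-crit} and \eqref{eq-KSS}.

\subsection{The case $p>p_c$}\label{sec-above}
Here $1/2<\sigma<1$. If $n\ge3$, take $s_1,s_2$ as in Theorem \ref{thm-global}. If
$n=2$, take $s_1=1/2$ and any $s_2\in(\sigma,1)$. Note that
\begin{equation}\label{eq-exp}
(n/2-s_2)(p-1)<1<(n/2-s_1)(p-1).
\end{equation}
With $\ell=\La_1/\La_2$ we have $M_s=\La_1\ell^{-s}$, and the substitution
$r=\ell\rho$ gives
\[
\int_0^\infty\phi
=M_\sigma^{p-1}\int_0^\infty\min\{\rho^{s_1-n/2},\rho^{s_2-n/2}\}^{p-1}d\rho
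=CM_\sigma^{p-1}.
\]
The integral converges by \eqref{eq-exp}. So \eqref{eq-crit} holds with $T=\infty$
when $M_\sigma$ is small. This proves Theorem \ref{thm-plane}, apart from its last
bound.

In Theorem \ref{thm-global}, $M_\sigma\le\max(M_{s_1},M_{s_2})\le\ep_0$, so the
global solution exists. The weight $\psi=r^{-2\de}\jr^{2\de'-1}$ is decreasing. It
is also integrable, because $2\de$ and $2\de+1-2\de'$ are the left and right
members of \eqref{eq-exp}. Thus \eqref{eq-KSS} completes the proof of Theorem
\ref{thm-global}. \qed

\subsection{The case $p=p_c$}
Take $s_1=1/2$ and $s_2=s$. Then $2\de=(n-2s)/(n-1)\in(0,1)$. Both
$\ep^{1-p}\phi$ and the decreasing weight $\psi=r^{-2\de}\jr^{2\de-1}$ are at most
$\min(r^{-2\de},r^{-1})$, and
\[
\ep^{p-1}\int_0^{T_*}\min(r^{-2\de},r^{-1})\,dr=\frac{\ep^{p-1}}{1-2\de}+c\le c_0
\]
if $c$ and $\ep_0$ are small. Theorem \ref{thm-crit} follows from Proposition
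\ref{prop-main} and \eqref{eq-KSS}. \qed

\subsection{The case $p<p_c$}
Take $s_1=s_2=1/2$ and let $\gamma=1-(n-1)(p-1)/2>0$. Then
$T_*=cM_{1/2}^{-(p-1)/\gamma}$ and
\[
\int_0^{T_*}\phi=\gamma^{-1}M_{1/2}^{p-1}T_*^\gamma=\gamma^{-1}c^\gamma\le c_0
\]
if $c$ is small. Theorem \ref{thm-below} follows from Proposition \ref{prop-main}
and \eqref{eq-KSS} with $\psi=r^{-2\de}$. \qed

\section{The $L^{p-1}_tL^\infty_x$ bound when $n=2$, $p>p_c$}\label{sec-plane}

This bound was not needed to construct the solution, and it follows from
\eqref{eq-bounds} without any Strichartz estimate. Let $u$ be the global solution
from Section \ref{sec-above}. Put $q=p-1>2$, $h=|\pa u|$, $\ell=\La_1/\La_2$, and
for $k\in\Z$
\[
I_k=[2^{k-1}\ell,2^k\ell],\qquad
A_k(t)=\ell^{-1}\|h(t)\|_{L^2(B(0,2^k\ell))}+\|\nabla h(t)\|_{L^2(B(0,2^k\ell))}.
\]
By \eqref{eq-bounds}, $\|A_k\|_{L^\infty_t}\le C\La_2$ and
$\|A_k\|_{L^2_t}\le C(2^k\ell)^{1/2}\La_2$. Hence
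\begin{equation}\label{eq-Ak}
\|A_k\|_{L^q_t}\le C(2^k\ell)^{1/q}\La_2=C2^{k/q}\ep .
\end{equation}
For $k\ge1$ the interval $I_k$ has length at least $\ell$. Since $dx=r\,dr\,d\theta$,
\[
\sup_{I_k}h^2\le2\int_{I_k}\big(\ell^{-1}h^2+\ell\,(\pa_rh)^2\big)\,dr
\le C2^{-k}A_k^2 .
\]
For $k\le0$ the Cauchy--Schwarz inequality gives
$\int_{I_k}|\pa_rh|\,dr\le CA_k$. For $0<r\le\ell$ we have
$h(t,r)\le h(t,\ell)+\sum_{k\le0}\int_{I_k}|\pa_rh|\,dr$, and $\ell\in I_1$.
Therefore
\[
\|h(t)\|_{L^\infty_x}\le C\sum_{k\le0}A_k(t)+C\sum_{k\ge1}2^{-k/2}A_k(t).
\]
Take the $L^q_t$ norm and use \eqref{eq-Ak}. Both series converge because
$2<q<\infty$, and we obtain $\|\pa u\|_{L^{p-1}_tL^\infty_x}\le C\ep$. This
finishes the proof of Theorem \ref{thm-plane}. \qed

\end{document}
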